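\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{A short proof of complete instability\\
of pseudo-simple heteroclinic cycles in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pseudo-simple heteroclinic cycles are robust cycles of equivariant systems in
$\R^4$ for which symmetry forces a double eigenvalue at some of the equilibria.
Podvigina and Chossat have shown that such a cycle is generically completely
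unstable if the symmetry group lies in SO(4). Here, we prove their theorem by
following a single polar angle along trajectories of the original system.
No linearising coordinates, nonresonance conditions or Poincar\'e maps are
needed. The generic condition is expressed by an explicit integral along one
connection.
\end{abstract}

\section{Introduction}

A symmetric vector field leaves invariant the fixed point subspaces of its
symmetries. Saddle-sink connections within these subspaces survive symmetric
perturbations, and so do the heteroclinic cycles made of them, see the review
\cite{Kru97}. In $\R^4$, stability of the so-called {\em simple} cycles was
analysed by Krupa and Melbourne \cite{km04}. Podvigina and Chossat \cite{pc15}
observed that there is a second class, the {\em pseudo-simple} cycles, for which
the isotropy subgroup of some equilibrium has a two-dimensional isotypic
component.

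This note is concerned with pseudo-simple cycles of a system
\begin{equation}\label{ode}
\dot x=f(x),\qquad f(\gamma x)=\gamma f(x)\ \hbox{ for all }\gamma\in\Gamma,
\end{equation}
where $f:\R^4\to\R^4$ is smooth ($C^2$ suffices) and $\Gamma$ is a finite
subgroup of SO(4). The main theorem of \cite{pc17} (Theorem 1 there) states that
generically such a cycle is {\em completely unstable}: almost all trajectories
leave a small neighbourhood of it. In that paper the system is linearised near
the equilibria, under nonresonance conditions, and local and global maps between
cross-sections are constructed. These maps are reduced to two dimensions by
results of \cite{pa11,op12}, and their leading terms are composed. The theorem
is quoted in subsequent work \cite{clp18,cl18}, but we know of no other proof.

The cause of the instability was identified in \cite{pc17}, and we use the same
one: trajectories turn around one of the connections and therefore miss the next
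connection. Our contribution is to measure this turn directly, which makes all
the constructions listed above unnecessary. The polar angle $\theta$ around the
plane of the connection is constant on the preceding connection and on the
following one. Near either endpoint it satisfies $\dot\theta=O(r)$, where $r$ is
the distance to that endpoint. The Jacobian matrix there is symmetric and
invertible, so $\ddot r\ge\lambda r$ for some $\lambda>0$. Hence $\theta$ hardly
changes near the endpoint, however long the trajectory stays there, and the
total turn is an integral along the connection. Differential inequalities of
this kind, as well as the passage to a limiting chain of connections used below,
are borrowed from Morse and Floer theory, see e.g.\ \cite{ad14,sal99}.

Section \ref{sec2} contains the definitions and some linear algebra. In Section
\ref{sec3} we prove the theorem, including the genericity of the condition on
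the angle, which is stated without proof in \cite{pc17}. In Section \ref{sec4}
the condition is evaluated for an example.

\section{Pseudo-simple cycles}\label{sec2}

\subsection{Definitions and notation}\label{sec21}

Let $X$ be a heteroclinic cycle of (\ref{ode}), that is, the union of distinct
equilibria $\xi_1,\dots,\xi_M$ and of trajectories $\kappa_j$ going from $\xi_j$
to $\xi_{j+1}$. Indices are taken modulo $M$. We write $\Phi_t$ for the flow,
$\Delta_j$ for the isotropy subgroup of $\xi_j$, and $J_j=df(\xi_j)$. The cycles
considered in \cite{pc17} have the following properties for every $j$:
\begin{itemize}
\item[(i)] $\kappa_j$ lies in a plane $P_j=\Fix(\Sigma_j)$, where $\Sigma_j$ is
the group of all elements of $\Gamma$ fixing $P_j$ pointwise. Within $P_j$, the
point $\xi_j$ is a hyperbolic saddle and $\xi_{j+1}$ is a hyperbolic sink.
\item[(ii)] $L_j=\Fix(\Delta_j)$ is a line, it equals $P_{j-1}\cap P_j$, and it
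meets neither $\kappa_{j-1}$ nor $\kappa_j$.
\end{itemize}

\begin{definition}
Such a cycle is {\em simple} if, for every $j$, all isotypic components of the
action of $\Delta_j$ on $\R^4$ are one-dimensional. Otherwise it is
{\em pseudo-simple}.
\end{definition}

\begin{definition}
The cycle is {\em completely unstable} if, for some $\delta>0$, the points whose
forward trajectories stay within distance $\delta$ of $X$ and tend to $X$ form
a set of Lebesgue measure zero.
\end{definition}

Two standard facts will be used. The first is robustness (see \cite{Kru97}):
by (i) and (ii), every equivariant vector field in a neighbourhood of $f$ has
a cycle close to $X$ in the same planes. Its equilibria and its suitably
parametrised connections depend continuously on the field, uniformly in $t$.
A property holds {\em generically} if it holds for an open and dense subset of
this neighbourhood. Any $C^m$ topology with $2\le m\le\infty$ can be taken.

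The second is the centre-stable manifold theorem \cite[Theorem III.7]{shub},
applied to $\Phi_1$: if the Jacobian matrix at an equilibrium has a positive
eigenvalue, then the points whose forward trajectories remain in a sufficiently
small ball around the equilibrium lie in a $C^1$ submanifold of positive
codimension. In particular, they form a set of measure zero.

\subsection{Eigenspaces and isotropy subgroups}

Consider the contracting, expanding and transverse lines
$$V_j=P_{j-1}\cap L_j^\perp,\qquad W_j=P_j\cap L_j^\perp,\qquad
T_j=P_{j-1}^\perp\cap P_j^\perp.$$
Since $\Gamma\subset{\rm SO}(4)$, each $\Sigma_j$ is a nontrivial cyclic group
of rotations of $P_j^\perp$. The next Lemma is known \cite{pc15,pc17}; we prove
it to keep the note self-contained.

\begin{lemma}\label{lem1}
{\rm(a)} The lines $L_j$, $V_j$, $W_j$, $T_j$ are mutually orthogonal and
invariant under $J_j$. In particular, $J_j$ is symmetric.
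{\rm(b)} If $X$ is pseudo-simple, then some $\Sigma_j$ has order at least $3$.
\end{lemma}

\proof
(a) The orthogonal projections onto $L_j$, $P_{j-1}$ and $P_j$ are averages over
subgroups of $\Delta_j$, so they commute with $J_j$. Hence the four lines are
invariant. By (i), the eigenvalues on $L_j$ and $V_j$ are negative and the one
on $W_j$ is positive. Therefore the projection of $W_j$ onto $P_{j-1}$ vanishes,
and $W_j\perp V_j$. The other pairs are orthogonal by definition.

(b) Suppose that all $\Sigma_j$ have order 2. The eigenvalues on $V_j$ and $W_j$
differ, so one of these two lines is a whole eigenspace of $J_j$ in $L_j^\perp$.
The group $\Delta_j$ acts on this line by $\pm1$, with kernel $\Sigma_{j-1}$ or
$\Sigma_j$, whence $|\Delta_j|\le4$. Thus $\Delta_j$ is generated by
${\rm diag}(1,1,-1,-1)\in\Sigma_{j-1}$ and ${\rm diag}(1,-1,1,-1)\in\Sigma_j$.
The four lines carry different characters, and the cycle is simple.
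\qed

\section{Instability of the cycles}\label{sec3}

\begin{theorem}[Podvigina and Chossat]\label{th1}
Let $X$ be a pseudo-simple heteroclinic cycle of (\ref{ode}), where
$\Gamma\subset{\rm SO}(4)$. Generically, there exists $\delta>0$ such that the
points whose forward trajectories stay within distance $\delta$ of $X$ form
a set of measure zero. In particular, $X$ is completely unstable.
\end{theorem}

The only generic condition we need is $\Theta\notin2\pi\Z$, with $\Theta$
defined by (\ref{Theta}) below. The proof rests on one estimate, which we give
first.

\subsection{A Lemma}

\begin{lemma}\label{lem2}
Let $\xi$ be an equilibrium at which $J=df(\xi)$ is symmetric and invertible.
There exist $C,\rho_0>0$ such that if a solution satisfies
$r(t)=|x(t)-\xi|\le\rho\le\rho_0$ on a time interval $I$, of any length, then
$\int_I r\,\rd t\le C\rho$.
\end{lemma}

\proof
We may assume that $I=[t_0,t_1]$ and that $u=x-\xi$ does not vanish. We have
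$\ddot u=df(x)f(x)=J^2u+O(r^2)$ and $|\dot r|\le|\dot u|$. Differentiating
$r^2=|u|^2$ twice gives
$$r\ddot r=|\dot u|^2-\dot r^2+\langle u,\ddot u\rangle\ge|Ju|^2-O(r^3)
\ge\lambda r^2$$
for some $\lambda>0$, provided $\rho_0$ is small. Hence
$\lambda\int_I r\,\rd t\le\dot r(t_1)-\dot r(t_0)$, and this is $O(\rho)$
because $|\dot r|\le|f(x)|=O(\rho)$.
\qed

The constants depend only on bounds for $J^{-1}$ and for the $C^2$ norm of $f$
near $\xi$, so they can be chosen the same for all nearby vector fields.

\subsection{The angle around a connection}

By Lemma \ref{lem1}(b) we can number the equilibria so that $\Sigma_1$ has order
$k\ge3$. Identify $P_1^\perp$ with $\C$, write $x=(p,z)\in P_1\oplus\C$, and set
$\theta=\arg z$ outside the invariant plane $P_1$. The $z$-component of $f$
vanishes at $z=0$. Its derivative in $z$ at $z=0$ commutes with multiplication
by the non-real number $\re^{2\pi\ri/k}$, so it is multiplication by a complex
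number $a(p)$. Thus, uniformly on bounded sets,
\begin{equation}\label{angle}
\dot z=a(p)z+O(|z|^2),\qquad\dot\theta=\omega(p)+O(|z|),\qquad
\hbox{where }\omega={\rm Im}\,a.
\end{equation}

By Lemma \ref{lem1}(a), the lines $V_1$ and $W_2$ lie in $P_1^\perp$. This has
two consequences. First, $z$ stays in $V_1\setminus\{0\}$ along $\kappa_0$ and
in $W_2\setminus\{0\}$ along $\kappa_2$. So $\theta$ takes constant values on
these two connections, which we denote by $\theta_{\rm in}$ and
$\theta_{\rm out}$.

Second, $a(\xi_1)$ and $a(\xi_2)$ are the eigenvalues on $V_1$ and $W_2$, so they
are real and nonzero. Hence, for $j=1,2$, the matrix $J_j$ is invertible and
$\omega(\xi_j)=0$. By (\ref{angle}), both $\omega$ and $\dot\theta$ are
$O(|x-\xi_j|)$. Lemma \ref{lem2} now gives a constant $K$ such that, for all
small $\rho$,
\begin{equation}\label{small}
\int_I|\omega|\,\rd t\le K\rho\qquad\hbox{and, if }z\ne0,\qquad
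\int_I|\dot\theta|\,\rd t\le K\rho
\end{equation}
on any time interval $I$ that a solution spends within distance $\rho$ of
$\xi_1$ or of $\xi_2$. In particular, the integral in
\begin{equation}\label{Theta}
\Theta=\theta_{\rm in}-\theta_{\rm out}+
\int_{-\infty}^{\infty}\omega(\kappa_1(t))\,\rd t
\end{equation}
converges. The number $\Theta$, defined modulo $2\pi$, takes the place of the
rotation angle of the global map in \cite{pc17}.

\subsection{Proof of Theorem \ref{th1}}

{\bf (a) Instability for $\Theta\notin2\pi\Z$.}
Let $U_j$ be the open ball of radius $\rho$ around $\xi_j$. Fix $\rho$ so small
that the closed balls are disjoint, the centre-stable manifold theorem applies
in each of them, (\ref{small}) holds, and
\begin{equation}\label{rho}
4K\rho<{\rm dist}(\Theta,2\pi\Z).
\end{equation}
The set $N$ of points whose trajectories eventually remain in one of the $U_j$
is a countable union of preimages of null sets under the maps $\Phi_n$, so it
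has measure zero. We claim that, for some $\delta$, only points of $N$ can stay
within distance $\delta$ of $X$. Suppose not. Then there are solutions $x_n$
with $x_n(0)\notin N$ and ${\rm dist}(x_n(t),X)<1/n$ for all $t\ge0$. Below we
pass to subsequences without changing the notation.

These solutions follow the connections in turn. Indeed, suppose that
$x_n(s_n)$ tends to a point of $X$ whose forward trajectory lies in $U_j$. Since
$x_n(0)\notin N$, there is a first time $t_n>s_n$ at which $x_n$ reaches
$\partial U_j$, and $x_n(t_n)\to y\in X\cap\partial U_j$. By continuous
dependence on initial conditions, $t_n-s_n\to\infty$, and therefore
$\Phi_{-t}(y)=\lim x_n(t_n-t)\in\overline U_j$ for every $t\ge0$. This forces
$y\in\kappa_j$. For a large fixed $\tau$, the points $x_n(t_n+\tau)$ tend to
$\Phi_\tau(y)\in\kappa_j$, whose forward trajectory lies in $U_{j+1}$, and the
argument can be repeated. It can be started with a large constant $s_n$, because
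$x_n(0)$ tends to a point of $X$.

Going round the cycle, we obtain times $s_n<t_n<t_n+\tau<t_n'$ and
a parametrisation of $\kappa_1$ such that
\begin{itemize}
\item $x_n(s_n)$ tends to a point of $\kappa_0$, and $x_n(t_n')$ to a point of
$\kappa_2$;
\item $x_n$ lies in $\overline U_1$ on $[s_n,t_n]$, and in $\overline U_2$ on
$[t_n+\tau,t_n']$;
\item $x_n(t_n+t)\to\kappa_1(t)$ uniformly on $[0,\tau]$, while $\kappa_1(t)$
lies in $\overline U_1$ for $t\le0$ and in $U_2$ for $t\ge\tau$.
\end{itemize}
For large $n$ the solution $x_n$ lies outside $P_1$, since $\kappa_0$ does.
Consider the increment of $\theta$ along $x_n$ over $[s_n,t_n']$. Modulo $2\pi$,
it tends to $\theta_{\rm out}-\theta_{\rm in}$. By (\ref{angle}), the
contribution of $[t_n,t_n+\tau]$ tends to
$\int_0^\tau\omega(\kappa_1(t))\,\rd t$. By (\ref{small}), the contributions of
the other two intervals are at most $K\rho$ each in absolute value, and so are
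the two tails of the integral in (\ref{Theta}). Hence
${\rm dist}(\Theta,2\pi\Z)\le4K\rho$, which contradicts (\ref{rho}).

\medskip\noindent
{\bf (b) The condition $\Theta\notin2\pi\Z$ is open and dense.}
Small perturbations of $f$ keep $\kappa_0$ and $\kappa_2$ in the same
half-planes, so they do not change $\theta_{\rm in}$ and $\theta_{\rm out}$.
The integral in (\ref{Theta}), restricted to a bounded interval, is continuous
in $f$, and by (\ref{small}) its tails are uniformly small for nearby fields.
Thus $\Theta$ is continuous and the condition is open.

To prove density, we add a small rotation around $\kappa_1$. Note that
$\gamma\kappa_1=\kappa_1$ only for $\gamma\in\Sigma_1$. Indeed, such a $\gamma$
acts on $\kappa_1$ as a time shift of finite order, hence trivially. It then
fixes $\xi_1$, therefore $L_1$, and $L_1$ together with $\kappa_1$ spans $P_1$.

Take $y\in\kappa_1$ and a smooth function $\chi\ge0$, depending only on $|x-y|$,
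with $\chi(y)>0$ and with support disjoint from the compact set
$\Gamma X\setminus\kappa_1$. Set
$$h(x)=\chi(x)\,(0,\ri z),\qquad
g(x)={1\over k}\sum_{\gamma\in\Gamma}\gamma^{-1}h(\gamma x).$$
The field $g$ is equivariant, and it vanishes on $X$ and near the $\xi_j$. Near
$\kappa_1$ it equals $h$, because the terms with $\gamma\notin\Sigma_1$ vanish
there and $h$ commutes with the rotations in $\Sigma_1$. Hence $f+\varepsilon g$
has the same cycle $X$, with $\omega$ replaced by $\omega+\varepsilon\chi$ along
$\kappa_1$, and
$$\Theta(f+\varepsilon g)=\Theta(f)+
\varepsilon\int_{-\infty}^{\infty}\chi(\kappa_1(t))\,\rd t.$$
The last integral is positive, so the condition holds for all small
$\varepsilon\ne0$.
\qed

\begin{remark}\rm
A cycle is often identified with its group orbit $\Gamma X$, under the usual
convention that it is generated by one building block \cite{pc17,clp18}:
$\xi_1,\dots,\xi_m$ lie in different group orbits, and
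$\kappa_{j+m}=\gamma_0\kappa_j$ for all $j$ and some $\gamma_0\in\Gamma$. The
Theorem then holds for $\Gamma X$ as well, under the condition
$\Theta\notin(2\pi/k)\Z$, which is generic by the argument in (b).

To see this, repeat (a) with balls around all equilibria of $\Gamma X$ and with
$(2\pi/k)\Z$ in (\ref{rho}). The solutions $x_n$ follow symmetric copies of
$\kappa_0$, $\kappa_1$, $\kappa_2$. After applying a symmetry, the middle one is
$\kappa_1$ and the other two belong to $\Delta_1\kappa_0$ and
$\Delta_2\kappa_2$. The group $\Delta_1$ acts on the eigenspace $W_1$ by $\pm1$
with kernel $\Sigma_1$, and $\Sigma_0$ acts on it nontrivially. Hence
$\Delta_1=\Sigma_1\Sigma_0$ and $\Delta_1\kappa_0=\Sigma_1\kappa_0$. In the same
way, using $V_2$, we get $\Delta_2\kappa_2=\Sigma_1\kappa_2$. So
$\theta_{\rm in}$ and $\theta_{\rm out}$ change only by multiples of $2\pi/k$,
and we reach the same contradiction.
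\end{remark}

\section{An example}\label{sec4}

The cubic $\D_3$-equivariant system in $\C^2$ studied in
\cite[Section 4.3]{pc17} has real coefficients, and its second equation is
$$\dot z_2=(b_1+b_2z_1+b_3\bar z_1+b_5|z_1|^2)z_2+b_4\bar z_2^2+b_6|z_2|^2z_2.$$
The first equation does not involve the $b_i$. Suppose that, as in that paper,
there is a cycle with $M=2$ in the planes $P_1=\{z_2=0\}$ and
$P_2=\{{\rm Im}\,z_1={\rm Im}\,z_2=0\}$. Then $\kappa_0=\kappa_2$, and
(\ref{Theta}) becomes
$$\Theta=(b_2-b_3)A,\qquad A=\int_{\kappa_1}{\rm Im}\,z_1\,\rd t.$$
Here $A\ne0$, because $\kappa_1$ does not meet the real axis. The restrictions
of the system to $P_1$ and $P_2$ depend on $b_2$ and $b_3$ only through their
sum. Therefore, when $b_2-b_3$ varies with this sum fixed, the cycle does not
move, and it is completely unstable whenever $b_2-b_3\notin(2\pi/A)\Z$.

\section{Conclusion}

Complete instability of a pseudo-simple cycle follows from the scalar equation
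for $\theta$ in (\ref{angle}) and the inequality $\ddot r\ge\lambda r$. Nothing
is required of the eigenvalues beyond the signs that define the cycle, so
resonant cycles are covered too. The proof also shows the role of the assumption
$\Gamma\subset{\rm SO}(4)$. If $\Sigma_1$ contained a reflection, then $a(p)$
would be real and $\omega$ would vanish identically, so that no small
equivariant perturbation could change $\Theta$. This is the setting in which
cycles attracting a set of positive measure were found in \cite{pc17,clp18}.

\end{document}
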